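\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Sharp bounds on the thermodynamics of Bardeen and other
black holes in noncommutative space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to all orders in the noncommutative parameter $\theta$,
how space noncommutativity changes a black hole with an arbitrary
nonnegative spherical source. The source is Bopp shifted and averaged
in a minimal Gaussian state, and the Einstein equations are solved
exactly. The curvature is then bounded, and the Hawking temperature
obeys a Burgers equation in $\theta$ that is the same for every source.
We prove that the least mass admitting a horizon and the largest
temperature satisfy $m_*^2(\theta)\geq m_*^2(0)+\theta/4$ and
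$T_{\max}^{-2}(\theta)\geq T_{\max}^{-2}(0)+32\pi^2\theta$, with
optimal constants. The Bardeen, Hayward and Dymnikova sources give at
most two horizons for every $\theta$. For the Bardeen source we find the
exact metric, show that the heat capacity has exactly one pole, and
prove that temperature and area at fixed mass decrease strictly with
$\theta$. The singularity and horizons previously attributed to
noncommutativity in this model result from truncating a series.
\end{abstract}
{\bf Keywords:} Regular black hole; Noncommutative space; Hawking
temperature; Heat equation.\\
{\bf PACS:} 04.70.Dy; 04.70.Bw; 02.40.Gh

\section{Introduction}

Near the Planck length, a sharp position measurement would itself
disturb the geometry, so space can hardly be treated as a set of
points. Noncommutative geometry models this by promoting coordinates to
operators \cite{Snyder,DFR}. In the simplest version, with
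$G=c=\hbar=k_B=1$,
\begin{equation}
[\hat x_i,\hat x_j]=i\theta_{ij},\qquad
[\hat x_i,\hat p_j]=i\delta_{ij},\qquad [\hat p_i,\hat p_j]=0,
\label{alg}
\end{equation}
where $\theta_{ij}$ is constant and antisymmetric. In three dimensions
a rotation leaves only $\theta_{12}=-\theta_{21}=\theta>0$. It is
natural to ask whether this structure creates or removes singularities
and horizons, and whether it heats or cools a black hole.

Nasseri \cite{Nasseri} inserted the operators $\hat x_i$ into the
Schwarzschild metric and expanded in $\theta$. Sharif and Javed
\cite{SJ} applied this method to the Bardeen solution. From graphs of
truncated series, they concluded that noncommutativity produces a
singularity and horizons for parameters at which the usual solution has
neither. Nicolini et al.\ \cite{NSS}, using coherent states \cite{SS},
replaced a point mass by a Gaussian and obtained a regular black hole
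with a minimal mass and a maximal temperature. Modesto et al.\
\cite{MMN} derived the same source from a heat kernel in nonlocal
gravity. Nicolini et al.\ \cite{NOS} computed these extremal values
numerically for a family of thick shells. Mehdipour and Ahmadi
\cite{MA} multiplied the Bardeen mass function by the Gaussian one, and
found numerically a colder black hole with a larger remnant than in
\cite{NSS}.

Azreg-A\"{\i}nou \cite{AA} bounded the number of horizons of a given
profile in terms of the inflection points of its mass function. Boos et
al.\ \cite{Boos} computed the Gaussian smearing of a point, a shell and
a solid sphere. Jusufi and Lobo \cite{JL} convolved an extended source
with a zero-point-length kernel and used the result in the Einstein
equations. Bakopoulos and Karakasis \cite{BK} found a single
temperature maximum for the members they examined of a power-law family
containing the unsmeared Bardeen metric. We know of no sharp inequality
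in this literature that compares a general source before and after
smearing.

The aim of this paper is to prove such inequalities and to solve the
Bardeen case exactly. The smearing prescription is that of
\cite{NSS,MMN,JL}, and the tools are the maximum principle
\cite{Hamilton} and total positivity \cite{Karlin}. For every
nonnegative spherical source of mass $m$, we show that the Kretschmann
scalar $\mathcal K$, the threshold mass $m_*$ for a horizon and the
largest temperature $T_{\max}$ obey
\begin{equation*}
\mathcal K\leq\frac{512\,m^2}{3\pi\theta^3},\qquad
m_*^2(\theta)\geq m_*^2(0)+\frac{\theta}{4},\qquad
\frac{1}{T_{\max}^{2}(\theta)}\geq\frac{1}{T_{\max}^{2}(0)}+32\pi^2\theta .
\end{equation*}
None of the three constants can be improved.

Section 2 constructs the metric and treats its singularity and
horizons. Section 3 deals with the thermodynamical quantities. The last
section collects the conclusions.

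\section{Space noncommutativity}

The Bardeen black hole \cite{Bardeen,ABG} belongs to the class
\begin{equation}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega^2,\qquad
f=1-\frac{2m\mu(r)}{r},\label{metric}
\end{equation}
where $m\mu(r)$ is the mass function. These metrics solve the Einstein
equations with
\begin{equation}
\rho=\frac{m\mu'}{4\pi r^2},\qquad p_r=-\rho,\qquad
p_\perp=-\rho-\frac r2\rho' .\label{fluid}
\end{equation}
For a Bardeen source with charge $e>0$ we have
$\mu=r^3/(r^2+e^2)^{3/2}$. Horizons then exist exactly when
$m\geq m_B=3\sqrt3\,e/4$.

The algebra (\ref{alg}) is realized on ordinary phase space by the Bopp
shift $\hat x_i=x_i-\frac12\theta_{ij}p_j$. In \cite{SJ} the shift is
made directly in the metric, which gives
$\hat f=1-2m\hat r^2/(\hat r^2+e^2)^{3/2}$. Since $\hat r^2\geq0$, and
$0\leq 2x/(x+e^2)^{3/2}\leq1/m_B$ for all $x\geq0$, we have
\begin{equation}
1-\frac{m}{m_B}\leq\hat f\leq1 .\label{direct}
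\end{equation}
This holds whether $\hat r^2$ is read as an operator or as a function
on phase space. Hence $\hat f$ never diverges, and it has no zero for
$m<m_B$. All four parameter sets for which \cite{SJ} reports horizons
have $m<m_B$. Those horizons, like the reported singularity, come from
using a truncated large-$r$ series at small $r$.

To define a temperature we need an ordinary metric, so we shift the
source instead and take an expectation value. Consider a real Gaussian
wave packet centered at ${\bf r}$, with position variances $\theta/4$,
$\theta/4$ and $\theta/2$ along the three axes. In this state the
$\hat x_i$ are uncorrelated and each has variance $\theta/2$. This is
the smallest common value allowed by (\ref{alg}). It follows that
$\av{\ee^{i{\bf k}\cdot\hat{\bf x}}}
=\ee^{i{\bf k}\cdot{\bf r}-\theta k^2/4}$, and the Weyl-ordered density
$\rho_0(\hat{\bf x})$ has the expectation value
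\begin{equation}
\rho_\theta({\bf r})=\int
\frac{\ee^{-|{\bf r}-{\bf s}|^2/\theta}}{(\pi\theta)^{3/2}}\,
\rho_0({\bf s})\,d^3s,\qquad
\partial_\theta\rho_\theta=\tfrac14\nabla^2\rho_\theta .\label{smear}
\end{equation}
The noncommutative black hole is the solution
(\ref{metric})--(\ref{fluid}) with density $\rho_\theta$. The parameter
called $\theta$ in \cite{NSS,NOS,MA} is our $\theta/4$.

By a \emph{source} we mean any nonnegative, spherically symmetric
measure $\rho_0$ of finite mass $m>0$. Point masses and thin shells are
allowed. Its profile $\mu_0$ is nondecreasing, tends to $1$, and is
held fixed when $m$ varies. We write
\begin{equation}
u=\frac{\mu}{r},\qquad h=\frac{\mu}{r^3},\qquad g=\frac{r\mu'}{\mu},
\end{equation}
and drop the label $\theta$ where no confusion can arise. The label $N$
refers to the smeared point mass of \cite{NSS}, for which $\mu_0=1$.

The field $\mu\,{\bf r}/r^3$ has divergence $4\pi\rho/m$, and
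convolution commutes with the divergence. Convolving this field and
integrating over angles gives
\begin{equation}
u_\theta(r)=\int_0^\infty K(r,s)\,u_0(s)\,ds,\qquad
K=\frac{2\,\ee^{-(r^2+s^2)/\theta}}{\sqrt{\pi\theta}}\,F(z),\qquad
z=\frac{2rs}{\theta},\label{kernel}
\end{equation}
where
\begin{equation}
F(z)=\cosh z-\frac{\sinh z}{z}=\sum_{n\geq1}\frac{2n\,z^{2n}}{(2n+1)!}.
\label{F}
\end{equation}
Equivalently,
\begin{equation}
K=\frac{\ee^{-(r-s)^2/\theta}}{\sqrt{\pi\theta}}\,Q(z),\qquad
Q(z)=1+\ee^{-2z}-\frac{1-\ee^{-2z}}{z}.\label{Q}
\end{equation}
The function $Q$ increases from $0$ to $1$, because
$Q'=\ee^{-2z}(\ee^{2z}-1-2z-2z^2)/z^2>0$. Integrating the heat equation
in (\ref{smear}) over a ball, we find
\begin{equation}
\partial_\theta\mu=\frac{\pi r^2}{m}\rho',\qquad\mbox{that is,}\qquad
4\,\partial_\theta u=u''-\frac{2u}{r^2}.\label{heat}
\end{equation}

The map (\ref{kernel}) sends $h_0=\ee^{-\sigma r^2}$ to
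$h_\theta=(1+\theta\sigma)^{-5/2}\ee^{-tr^2}$ with
$t=\sigma/(1+\theta\sigma)$. This is seen by taking the gradient of a
convolution of two Gaussians. Now let $0<a\leq3/2$, $e\geq0$ and
\begin{equation*}
h_0=(r^2+e^2)^{-a}=\frac1{\Gamma(a)}\int_0^\infty\sigma^{a-1}
\ee^{-\sigma(r^2+e^2)}d\sigma .
\end{equation*}
Changing the variable from $\sigma$ to $t$, we obtain
\begin{equation}
h_\theta=\frac1{\Gamma(a)}\int_0^{1/\theta}t^{a-1}\ee^{-V(t)-tr^2}dt,
\qquad V=\frac{e^2t}{1-\theta t}-\Big(\frac32-a\Big)\ln(1-\theta t).
\label{family}
\end{equation}
The case $a=3/2$ is the exact Bardeen black hole in noncommutative
space:
\begin{equation}
f=1-\frac{4mr^2}{\sqrt\pi}\int_0^{1/\theta}\sqrt t\,
\exp\Big(-tr^2-\frac{e^2t}{1-\theta t}\Big)dt .\label{NCB}
\end{equation}
It reduces to the Bardeen metric as $\theta\to0$ and to the metric of
\cite{NSS} at $e=0$. We first examine the singularity.

\begin{theorem}\label{curv}
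For every source and every $\theta>0$, the metric is smooth at $r=0$
and
\begin{equation}
\mathcal K=R_{abcd}R^{abcd}\leq\frac{512\,m^2}{3\pi\theta^3}.
\end{equation}
Equality holds at the center of the smeared point mass. For the Bardeen
source, $\mathcal K$ is largest at $r=0$, and this value decreases
strictly with $\theta$ from $96m^2/e^6$.
\end{theorem}

\begin{proof}
By (\ref{kernel}), $u$ is analytic, even and $O(r^2)$, so the center is
smooth. For the metric (\ref{metric}) we have
$\mathcal K=4m^2|{\bf v}[u]|^2$, where
${\bf v}[u]=(u'',\,2u'/r,\,2u/r^2)$. Let $\chi(k)$ be the Fourier
transform of $\rho_0/m$, so that $|\chi|\leq1$. With
$\psi(z)=\sin z/z-\cos z$,
\begin{equation*}
u=\frac2\pi\int_0^\infty\chi\,\ee^{-\theta k^2/4}\psi(kr)\,dk,\qquad
{\bf v}[u]=\frac2\pi\int_0^\infty k^2\chi\,\ee^{-\theta k^2/4}\,
{\bf v}[\psi](kr)\,dk .
\end{equation*}
Here $|{\bf v}[\psi]|^2=(z^2-2)^2H^2+4J^2+4H^2$, with
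\begin{align*}
H&=\frac{\psi}{z^2}=\frac{\sin z-z\cos z}{z^3}
=\int_0^1\frac{1-t^2}{2}\cos zt\,dt,\\
J&=\frac{\psi'}{z}=\frac{(z^2-1)\sin z+z\cos z}{z^3}
=\int_0^1\frac{1+t^2}{2}\cos zt\,dt .
\end{align*}
The integrals give $|H|\leq1/3$ and $|J|\leq2/3$. Hence
$|{\bf v}[\psi]|^2\leq8/3$ for $z\leq2$, with equality at $z=0$. For
$z\geq2$, the Cauchy--Schwarz inequality applied to the closed forms
gives $|{\bf v}[\psi]|^2\leq1+z^{-2}+12z^{-6}<8/3$. Therefore
\begin{equation*}
\mathcal K\leq\frac{32m^2}{3}\Big(\frac2\pi\int_0^\infty
k^2|\chi|\,\ee^{-\theta k^2/4}dk\Big)^2,
\end{equation*}
with equality at $r=0$ if $\chi\geq0$. Replacing $|\chi|$ by $1$ yields
the stated bound. The Bardeen density is proportional to
$(r^2+e^2)^{-5/2}$, which is a positive superposition of Gaussians. So
$\chi>0$ in that case, and the last assertion follows.
\end{proof}

Horizons are the roots of $2mu(r)=1$. The threshold mass for their
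existence is
\begin{equation}
m_*(\theta)=\frac{1}{2U(\theta)},\qquad U(\theta)=\sup_{r>0}u_\theta(r),
\end{equation}
with $m_*=0$ if $u$ is unbounded. The next result does not depend on
the Gaussian form of the kernel. It therefore also covers Lorentzian
and zero-point-length smearing.

\begin{theorem}\label{nocreate}
Convolution of a source with any spherically symmetric probability
distribution cannot increase $U$. In particular, if $m<m_*(0)$, no such
smearing produces a horizon.
\end{theorem}

\begin{proof}
Suppose that $\mu_0(s)\leq Us$ for all $s$. The smeared $\mu(r)$ is an
average of the mass fractions in balls of radius $r$ with displaced
centers. It suffices to show that each of these fractions is at most
$Ur$. Let $d$ be the distance from the center of the ball to the
origin.

If $d\leq r$, the ball extends from the origin to a distance
$\ell(\omega)$ in the direction $\omega$. Denote the average over
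directions by a bar. The volume of the ball gives
$\overline{\ell^3}=r^3$, so the fraction is
$\overline{\mu_0(\ell)}\leq U\bar\ell\leq Ur$.

If $d>r$, the ball lies within distance $2d$ of the origin. It subtends
a fraction $\frac12(1-\sqrt{1-r^2/d^2})\leq r^2/2d^2$ of all
directions. Its mass fraction is thus at most
$(r^2/2d^2)\,2dU\leq Ur$.
\end{proof}

Counting the horizons requires two lemmas. In both, $\theta>0$.

\begin{lemma}\label{compare}
Let $\mu_0\geq0$ and $\tilde\mu_0>0$ be nonzero and polynomially
bounded, with $\mu_0/\tilde\mu_0$ nondecreasing. Then their images
under (\ref{kernel}) satisfy $g(r)\geq\tilde g(r)$. The inequality is
strict unless the ratio is constant almost everywhere.
\end{lemma}

\begin{proof}
By (\ref{F}), $zF'/F$ is strictly increasing. Hence $r\,\partial_r\ln K$
is strictly increasing in $s$. Give $s$ the probability weight
proportional to $K(r,s)\tilde u_0(s)$. Then $g-\tilde g$ is the
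covariance of $r\,\partial_r\ln K$ and $\mu_0/\tilde\mu_0$, divided by
the mean of the latter. Two nondecreasing functions have nonnegative
covariance, and it is positive if one is strictly increasing and the
other is not constant.
\end{proof}

\begin{lemma}\label{convex}
Let $h$ be given by (\ref{family}), and put $x=r^2$ and $P=-h/h_x$.
Then
\begin{equation}
P>\frac xa,\qquad 0<P_x\leq\frac1a,\qquad P_{xx}\geq0 .
\end{equation}
In particular, $g=3-2x/P$ has a strictly negative derivative.
\end{lemma}

\begin{proof}
Let $\av{\cdot}$ denote the average with weight $t^{a-1}\ee^{-V-tx}$ on
$(0,1/\theta)$. Let $\kappa_1,\kappa_2,\kappa_3$ be the first three
cumulants of $t$. Since $\partial_x\kappa_n=-\kappa_{n+1}$,
\begin{equation*}
P=\frac1{\kappa_1},\qquad P_x=\frac{\kappa_2}{\kappa_1^2},\qquad
P_{xx}=\frac{\kappa_2}{\kappa_1^3}
\Big(2\kappa_2-\frac{\kappa_1\kappa_3}{\kappa_2}\Big).
\end{equation*}
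The power series of $V$ has nonnegative coefficients. So $V'$ is
nondecreasing, and $\varphi=tV'$ is nonnegative and convex. For any
polynomial $\Pi$, integration by parts gives
\begin{equation}
\av{t\Pi'+(a-xt)\Pi}=\av{\varphi\Pi}+B\,\Pi(1/\theta),\label{parts}
\end{equation}
where the boundary coefficient $B$ is nonnegative, and positive if
$V=0$. We make three choices of $\Pi$.

For $\Pi=1$, (\ref{parts}) gives $a-x\kappa_1>0$.

For $\Pi=t-t_1$ with $t_1=\av{t^2}/\av{t}$, we have $\av{t\Pi}=0$. Thus
$\av{\varphi\Pi}=\av{(V'(t)-V'(t_1))\,t\Pi}\geq0$, and also
$\Pi(1/\theta)>0$. The left side of (\ref{parts}) equals
$\kappa_1-a\kappa_2/\kappa_1$, so $P_x\leq1/a$.

Finally, take
$\Pi=(t-\kappa_1)^2-(\kappa_3/\kappa_2)(t-\kappa_1)-\kappa_2$. It is
orthogonal to $1$ and $t$, so both its zeros lie in $(0,1/\theta)$ and
$\Pi(1/\theta)>0$. Let $L$ be the linear function that agrees with
$\varphi$ at these zeros. By convexity,
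$\av{\varphi\Pi}=\av{(\varphi-L)\Pi}\geq0$. The left side of
(\ref{parts}) equals $2\kappa_2-\kappa_1\kappa_3/\kappa_2$, so
$P_{xx}\geq0$.

The first two bounds give $P>xP_x$, which is the same as $g_x<0$.
\end{proof}

\begin{theorem}\label{two}
Suppose that $\mu_0>0$ for $r>0$, that $\ln\mu_0$ is concave in
$\ln r$, and that $\mu_0/r^3$ is nonincreasing. Then for every
$\theta>0$, $g$ decreases strictly from $3$ to $0$. There are exactly
two horizons for $m>m_*(\theta)$, one degenerate horizon for
$m=m_*(\theta)$, and none for $m<m_*(\theta)$.
\end{theorem}

\begin{proof}
For $0\leq\alpha\leq3$, let $\mu^{(\alpha)}$ be the image of the
profile $r^\alpha$ under (\ref{kernel}), and let $g^{(\alpha)}$ be its
logarithmic slope. We have $g^{(3)}=3$. For $\alpha<3$, the image is
given by (\ref{family}) with $e=0$ and $a=(3-\alpha)/2$, so
$g^{(\alpha)\prime}<0$ by Lemma \ref{convex}.

Fix $r>0$. Lemma \ref{compare} gives $g^{(0)}(r)\leq g(r)<3$. By
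continuity there is an $\alpha\in[0,3)$ with $g^{(\alpha)}(r)=g(r)$.
Suppose that $g'(r)>g^{(\alpha)\prime}(r)$. Then $\mu/\mu^{(\alpha)}$
has a strict local minimum at $r$. For a suitable $C>0$, the function
$\mu-C\mu^{(\alpha)}$ therefore takes the signs $+,-,+$ in this order.

On the other hand, concavity shows that $\mu_0-Cs^\alpha$ is positive
only on a single interval, possibly empty. Its sign pattern is thus
contained in $-,+,-$. The kernel $K$ is totally positive, because up to
positive factors in $r$ and in $s$ it is a series
$\sum c_nr^{2n}s^{2n}$ with $c_n>0$. A totally positive kernel cannot
increase the number of sign changes, and it preserves their order when
the number is unchanged \cite[Chap.~5]{Karlin}. This is a
contradiction, so $g'(r)\leq g^{(\alpha)\prime}(r)<0$.

We have $g(0)=3$ because $\rho_\theta(0)>0$, and $g\to0$ because $\mu$
is bounded. Since $u'=(g-1)u/r$, the function $u$ rises from $0$ to a
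single maximum and then falls to $0$.
\end{proof}

The hypotheses hold for the Bardeen, Hayward \cite{Hayward} and
Dymnikova \cite{Dymnikova} sources. Their slopes are, respectively,
\begin{equation*}
g_0=\frac{3e^2}{r^2+e^2},\qquad g_0=\frac{3l^3}{r^3+l^3},\qquad
g_0=\frac{3r^3/l^3}{\ee^{r^3/l^3}-1},
\end{equation*}
and each decreases from $3$. The hypotheses also hold for the point
mass. We denote its extremal radius, where $g_N=1$, by $r_N$. For an
arbitrary source, (\ref{kernel}) and Lemma \ref{compare} give
\begin{equation}
\mu_\theta\leq\mu_N,\qquad g_\theta\geq g_N,\label{point}
\end{equation}
with equality at some $r>0$ only for the point mass. In particular,
$u'>0$ for $r<r_N$.

\section{Thermodynamics}

We now compare the thermodynamical quantities of the two spaces. Mass
and temperature are treated first for an arbitrary source, and the
Bardeen solution (\ref{NCB}) is then examined in more detail.

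We begin with the mass function. A regular source obeys the weak energy
condition exactly when $\rho_0\geq0$ and $\rho_0'\leq0$. Convolution
with a Gaussian preserves both properties, so the condition holds for
all $\theta$. By (\ref{heat}), the mass function of such a source is
nonincreasing in $\theta$ at each $r$, and the region $f<0$ can only
shrink.

The mass of the black hole with a horizon at $r_h$ is $m=1/2u(r_h)$,
and its least value is $m_*$. This value grows at a definite rate, even
if the density is not monotone.

\begin{theorem}\label{mass}
For every source, $m_*^2(\theta)-\theta/4$ is nondecreasing on
$[0,\infty)$. In particular,
\begin{equation}
m_*^2(\theta)\geq m_*^2(0)+\frac\theta4 .
\end{equation}
The constant $1/4$ is optimal, even among nonincreasing densities.
\end{theorem}

\begin{proof}
Let $\theta>0$. Since $u$ vanishes at $r=0$ and $u\leq1/r$, the
supremum $U$ is attained. Every maximizer lies in $[r_N,1/U]$, so the
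maximizers stay in a compact set when $\theta$ ranges over a compact
subinterval of $(0,\infty)$. It follows that $U$ is locally Lipschitz,
and that for almost every $\theta$ its derivative equals
$\partial_\theta u$ at a maximizer \cite{Hamilton}. At such a point
$u''\leq0$ and $r\leq1/U$. Equation (\ref{heat}) then gives
\begin{equation*}
\frac{dU}{d\theta}\leq-\frac{U}{2r^2}\leq-\frac{U^3}{2},\qquad
\frac{dm_*^2}{d\theta}=-\frac1{2U^3}\frac{dU}{d\theta}\geq\frac14 .
\end{equation*}
Theorem \ref{nocreate} gives $m_*(\theta)\geq m_*(0)$, which extends
the monotonicity to $\theta=0$.

For optimality take $\mu_0=\min(r/R,1)$, so that $m_*(0)=R/2$. At a
fixed $r<R$ the initial profile is smooth, and (\ref{heat}) gives
$u_\theta=R^{-1}(1-\theta/2r^2)+o(\theta)$. Hence
\begin{equation*}
m_*^2(\theta)\leq\frac1{4u_\theta(r)^2}
=m_*^2(0)+\frac{R^2}{r^2}\,\frac\theta4+o(\theta),
\end{equation*}
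and $r$ may be chosen arbitrarily close to $R$.
\end{proof}

The Hawking temperature, as a function of the horizon radius, is
\begin{equation}
T=\frac{f'}{4\pi}=\frac{y}{4\pi},\qquad
y=-\frac{u'}{u}=\frac{1-g}{r}.\label{T}
\end{equation}
Negative values correspond to inner horizons. Since $g\geq0$, we have
the familiar bound $y\leq1/r$ \cite{Visser}. Equation (\ref{heat})
reads $4\partial_\theta\ln u=y^2-y'-2/r^2$. Differentiating it with
respect to $r$, we obtain the forced Burgers equation
\begin{equation}
\partial_\theta T+2\pi TT'=\frac14T''-\frac1{4\pi r^3}.\label{burgers}
\end{equation}
The source enters only through the initial value of $T$.

Let $Y(\theta)=\sup_ry$ and $T_{\max}=Y/4\pi$. If $\mu_0$ is not
smooth, $Y(0)$ means the least constant $Y$ for which $\ee^{Yr}u_0$ is
nondecreasing, and it is infinite if there is none.

\begin{theorem}\label{temp}
For every source, $T_{\max}^{-2}(\theta)-32\pi^2\theta$ is
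nondecreasing on $[0,\infty)$. In particular,
\begin{equation}
\frac1{T_{\max}^{2}(\theta)}\geq\frac1{T_{\max}^{2}(0)}+32\pi^2\theta .
\end{equation}
The constant $32\pi^2$ is optimal, even among nonincreasing densities.
\end{theorem}

\begin{proof}
Let $\theta>0$. Since $u$ tends to zero, $Y>0$. We have $y<0$ for
$r<r_N$ and $y\leq1/r$ everywhere, so $Y$ is attained, and every
maximizer lies in $[r_N,1/Y]$. At a maximizer $y'=0$ and $y''\leq0$.
Arguing as in Theorem \ref{mass}, we get from (\ref{burgers}), for
almost every $\theta$,
\begin{equation*}
\frac{dY}{d\theta}\leq-\frac1{r^3}\leq-Y^3,\qquad
\frac{d}{d\theta}\,\frac1{Y^2}\geq2 .
\end{equation*}
This proves the monotonicity on $(0,\infty)$.

To include $\theta=0$, it suffices to show that $Y(\theta)\leq Y_0$
when $Y_0=Y(0)$ is finite. By (\ref{Q}),
\begin{equation*}
\ee^{Y_0r}u_\theta(r)=\int_{-r}^\infty
\frac{\ee^{-\xi^2/\theta-Y_0\xi}}{\sqrt{\pi\theta}}\,
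Q\Big(\frac{2r(r+\xi)}{\theta}\Big)\,
\ee^{Y_0(r+\xi)}u_0(r+\xi)\,d\xi .
\end{equation*}
The integrand is nonnegative and nondecreasing in $r$, and the range of
integration grows with $r$. So the left side is nondecreasing, as
required.

For optimality take $\mu_0=(r/R)\,\ee^{1-r/R}$ for $r\leq R$ and
$\mu_0=1$ beyond. The density is nonnegative and nonincreasing, and
$y=\min(1/R,1/r)$ at $\theta=0$. At a fixed $r<R$, (\ref{burgers})
gives $y=1/R-\theta/r^3+o(\theta)$. Hence
$Y^{-2}(\theta)\leq Y^{-2}(0)+2\theta R^3/r^3+o(\theta)$, and again $r$
may be chosen arbitrarily close to $R$.
\end{proof}

Theorems \ref{mass} and \ref{temp} compare a source with itself. The
inequalities (\ref{point}) compare it with the point mass, and show
that the black hole of \cite{NSS} is the lightest, smallest and hottest
of all. Using the numerical values tabulated in \cite{NOS}, converted
to our $\theta$, every source and every horizon with $T\geq0$ satisfy
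\begin{equation}
m\geq m_N\approx0.952\sqrt\theta,\qquad
r_h\geq r_N\approx1.511\sqrt\theta,\qquad
T\leq T_{N,\max}\approx\frac{0.0299}{\sqrt\theta}.\label{universal}
\end{equation}

We turn to the Bardeen source. In commutative space its temperature is
$(r_h^2-2e^2)/[4\pi r_h(r_h^2+e^2)]$. It vanishes at $r_h^2=2e^2$ and
has a single maximum at $r_h^2=(7+\sqrt{57})\,e^2/2$. The following
theorem describes the noncommutative case for every ratio $\theta/e^2$.
Here $r_*$ is the extremal radius, and $C=dm/dT$ is the heat capacity
at fixed $e$ and $\theta$.

\begin{theorem}\label{bardeen}
The black hole (\ref{NCB}) has the following properties for all $e>0$
and $\theta>0$.
\begin{enumerate}
\item[(i)] There is exactly one radius $r_D>r_*$ at which $C$ diverges,
and it is a simple pole. We have $C>0$ for $r_*<r_h<r_D$ and $C<0$ for
$r_h>r_D$.
\item[(ii)] At fixed $r_h$, the temperature decreases strictly with
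$\theta$. The radius $r_*$ increases strictly with $\theta$.
\item[(iii)] At fixed $m>m_*(\theta)$, the radius and the temperature of
the outer horizon decrease strictly with $\theta$.
\item[(iv)] The remnant mass satisfies
\begin{equation}
\frac{27}{16}e^2+\frac{5}{12}\theta<m_*^2
<\frac{27}{16}e^2+\frac{81}{32}\theta ,\label{remnant}
\end{equation}
and $m_*^2=\frac{27}{16}e^2+\frac{45}{32}\theta+o(\theta)$ as
$\theta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{convex} with $a=3/2$. Put $D=x\,\partial_x$ and
\begin{equation*}
w=\frac Px>\frac23,\qquad q=P_x\in\Big(0,\frac23\Big],\qquad
b=w-q>0,\qquad c=xP_{xx}\geq0 .
\end{equation*}
Then $Dw=-b$ and $Db=-b-c$. As $x\to\infty$, $g=3-2/w$ tends to $0$, so
$w\to2/3$. Since $P$ is convex, $q\to2/3$ and $b\to0$ as well. By
(\ref{T}),
\begin{equation}
T=\frac{1-w}{2\pi\sqrt x\,w},\qquad
DT=\frac{2b-w(1-w)}{4\pi\sqrt x\,w^2}.\label{Tw}
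\end{equation}
Thus $w=1$ at $r_*$, and $w<1$ on the outer branch.

(i) The numerator of $DT$ has derivative
\begin{equation*}
D\,[\,2b-w(1-w)\,]=-b(1+2w)-2c<0 .
\end{equation*}
It equals $2b>0$ at $r_*$ and tends to $-2/9$ at infinity, so it has
exactly one zero, which is simple. The claim follows because
$dm/dr_h=my>0$ on the outer branch.

(ii) Equation (\ref{heat}) is equivalent to
$\partial_\theta h=xh_{xx}+\frac52h_x$, and $h_{xx}/h=(1+q)/P^2$. Hence
\begin{equation}
\eta\equiv-\partial_\theta\ln h=\frac5{2P}-\frac{x(1+q)}{P^2}
=\frac{3w-2+2b}{2xw^2}>0 .\label{eta}
\end{equation}
Differentiating $1/P=-\partial_x\ln h$ with respect to $\theta$, we get
\begin{align*}
\partial_\theta P=-P^2\eta_x
&=\frac52q+(1+q)+c-\frac{2q(1+q)}{w}\\
&=qP\eta+c+\frac{(1+q)\,b}{w}.
\end{align*}
Therefore
\begin{equation}
\partial_\theta\ln w>q\eta>0 .\label{wtheta}
\end{equation}
So $w$ increases with $\theta$ and decreases with $x$. Both claims now
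follow from (\ref{Tw}).

(iii) At fixed $m$, the product $xh$ is constant at the horizon. This
gives $d\ln x/d\theta=-\eta w/(1-w)<0$. From (\ref{Tw}), (\ref{wtheta})
and $q=w-b$,
\begin{align*}
2\pi\sqrt x\,\frac{dT}{d\theta}
&=-\frac{\partial_\theta\ln w}{w}
-\eta\Big[\frac{b}{w(1-w)}-\frac12\Big]\\
&<-\eta\Big[\frac qw+\frac{b}{w(1-w)}-\frac12\Big]
=-\eta\Big[\frac12+\frac b{1-w}\Big]<0 .
\end{align*}

(iv) At $r_*$ we have $w=1$ and $m_*^2=x/4\mu^2$, and $xh$ is
stationary in $x$. Equation (\ref{eta}) then gives
\begin{equation*}
\frac{dm_*^2}{d\theta}=2m_*^2\,\eta=\frac{1+2b}{4\mu^2},\qquad
\frac13\leq b=1-q<1 .
\end{equation*}
The function $hP^{3/2}=\mu w^{3/2}$ has logarithmic derivative
$(3q/2-1)/P\leq0$ with respect to $x$, and it tends to $(2/3)^{3/2}$.
Hence $8/27\leq\mu^2<1$ at $r_*$, and $dm_*^2/d\theta$ lies strictly
between $5/12$ and $81/32$. Integrating from $\theta=0$ gives
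(\ref{remnant}). As $\theta\to0$, the commutative values $b=1/3$ and
$\mu^2=8/27$ are recovered, and they give the slope $45/32$.
\end{proof}

As in \cite{SJ}, we define the entropy by the first law $dm=T\,dS$ at
fixed $e$ and $\theta$. Since $dm/dr_h=4\pi mT$,
\begin{equation}
\frac{dS}{dr_h}=\frac{2\pi r_h}{\mu_\theta(r_h)},\qquad
S=2\pi\int_{r_*}^{r_h}\frac{r\,dr}{\mu_\theta(r)} .
\end{equation}
By (\ref{eta}), the entropy differential of the Bardeen black hole
increases strictly with $\theta$ at every $r_h$. For large black holes,
expanding $\ee^{-V}$ in (\ref{family}) about $t=0$ gives
\begin{align}
\mu_\theta&=1-\frac{3e^2}{2r^2}+\frac{15e^2(e^2-2\theta)}{8r^4}
+O(r^{-6}),\\
S&=\pi r_h^2+3\pi e^2\ln r_h+\mbox{const}
-\frac{3\pi e^2(e^2+10\theta)}{8r_h^2}+O(r_h^{-4}).
\end{align}
The noncommutative correction thus decays as a power of the radius. In
the product ansatz of \cite{MA} it is exponentially small.

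The horizon area $4\pi r_h^2$ decreases strictly with $\theta$ at fixed
$m$, by Theorem \ref{bardeen}(iii). The Landau--Lifshitz energy
distribution used in \cite{SJ} is $E=m\mu/(1-2m\mu/r)$. It is an
increasing function of $\mu$ where $f>0$. At fixed $m$ and $r$ outside
the black hole, it therefore also decreases strictly with $\theta$.

\section{Summary}

We have studied black holes in noncommutative space without expanding
in $\theta$ and without fixing the matter profile. Already within the
prescription of \cite{SJ}, the exact bound (\ref{direct}) excludes the
singularity and the new horizons reported there. For a Bopp-shifted
source averaged in a minimal Gaussian state, we have proved the
following.
\begin{itemize}
\item The Kretschmann scalar of every nonnegative spherical source is
at most $512m^2/3\pi\theta^3$, and this bound is attained.
\item The quantities $m_*^2-\theta/4$ and
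$T_{\max}^{-2}-32\pi^2\theta$ never decrease with $\theta$, and both
constants are optimal. No nonnegative spherical smearing kernel,
Gaussian or otherwise, lowers $m_*$.
\item The smeared point mass has the least mass, the least outer
horizon radius and the greatest temperature among all sources.
\item The Bardeen, Hayward and Dymnikova sources give at most two
horizons for every $\theta$.
\item The exact Bardeen solution is (\ref{NCB}). Its heat capacity has
one pole, and its remnant mass obeys (\ref{remnant}). At fixed mass,
its temperature, area and exterior energy distribution decrease with
$\theta$.
\end{itemize}

These results concern the effective model (\ref{smear}), in which the
convolution is taken in flat space and $p_r=-\rho$. They do not address
the dynamical stability of the solutions. The constants in Theorems
\ref{mass} and \ref{temp} are optimal over all sources, but we do not
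claim that those in (\ref{remnant}) are optimal for the Bardeen family.
Finding the best constants there, and extending the two monotonicity
theorems to rotating sources, are natural next problems.

\begin{thebibliography}{99}

\bibitem{Snyder} H.S. Snyder, Phys. Rev. \textbf{71}, 38 (1947).

\bibitem{DFR} S. Doplicher, K. Fredenhagen and J.E. Roberts, Commun.
Math. Phys. \textbf{172}, 187 (1995).

\bibitem{Nasseri} F. Nasseri, \emph{Schwarzschild black hole in
noncommutative spaces}, arXiv:hep-th/0508051.

\bibitem{SJ} M. Sharif and W. Javed, \emph{Thermodynamics of a Bardeen
black hole in noncommutative space}, arXiv:1109.6627.

\bibitem{NSS} P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B
\textbf{632}, 547 (2006).

\bibitem{SS} A. Smailagic and E. Spallucci, J. Phys. A \textbf{36},
L467 (2003).

\bibitem{MMN} L. Modesto, J.W. Moffat and P. Nicolini, Phys. Lett. B
\textbf{695}, 397 (2011).

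\bibitem{NOS} P. Nicolini, A. Orlandi and E. Spallucci, \emph{The final
stage of gravitationally collapsed thick matter layers},
arXiv:1110.5332.

\bibitem{MA} S.H. Mehdipour and M.H. Ahmadi, \emph{A comparison of
remnants in noncommutative Bardeen black holes}, arXiv:1604.06272.

\bibitem{AA} M. Azreg-A\"{\i}nou, \emph{Smoothed one-core and
core--multi-shell regular black holes}, arXiv:1706.04385.

\bibitem{Boos} J. Boos, A.K. G\"undo\u{g}du and M. Hartenfels,
\emph{Carr criterion and mass gaps in non-singular primordial black
hole formation}, arXiv:2605.30340.

\bibitem{JL} K. Jusufi and F.S.N. Lobo, \emph{Dressing a naked
singularity with zero-point length}, arXiv:2610.24000.

\bibitem{BK} A. Bakopoulos and T. Karakasis, \emph{A unified framework
for regular black holes and their thermodynamics}, arXiv:2612.35652.

\bibitem{Hamilton} R.S. Hamilton, J. Differential Geom. \textbf{24},
153 (1986).

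\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol. I (Stanford
University Press, 1968).

\bibitem{Bardeen} J.M. Bardeen, in \emph{Proceedings of GR5} (Tbilisi,
1968), p. 174.

\bibitem{ABG} E. Ay\'on-Beato and A. Garc\'{\i}a, Phys. Lett. B
\textbf{493}, 149 (2000).

\bibitem{Hayward} S.A. Hayward, Phys. Rev. Lett. \textbf{96}, 031103
(2006).

\bibitem{Dymnikova} I. Dymnikova, Gen. Relativ. Gravit. \textbf{24},
235 (1992).

\bibitem{Visser} M. Visser, Phys. Rev. D \textbf{46}, 2445 (1992).

\end{thebibliography}

\end{document}
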